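\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bdry}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily A maximal monotone operator can be added to every operator
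of type (FPV) if and only if its exit sets are weakly compact}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Rockafellar's sum theorem is now known not to extend to all Banach spaces.
Yao proved, however, that $A+B$ is maximal monotone in any Banach space when
$A$ is of type (FPV) and $B$ is maximal monotone with full domain.

We determine exactly how far the hypothesis on $B$ can be relaxed. Let $B$ be
maximal monotone with $\inte\dom B\neq\varnothing$. Call a bounded closed convex
set $K$ an exit set for $B$ if it meets both $\inte\dom B$ and the complement of
$\overline{\dom B}$, and $K\cap\overline{\dom B}\subseteq\dom B$. Then $A+B$ is
maximal monotone for every $A$ of type (FPV) with
$\dom A\cap\inte\dom B\neq\varnothing$ if and only if every exit set for $B$ is
weakly compact. In that case all these sums are again of type (FPV). The same
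equivalence holds relative to a closed convex set containing $\dom A$, and in
this form it includes Yao's sum theorems.
\end{abstract}

\section{Introduction}

Let $X$ be a real Banach space with dual $X^*$ and pairing $\scal{\cdot}{\cdot}$.
An operator $A\colon X\To X^*$ has \emph{graph}
$\gra A=\menge{(x,x^*)}{x^*\in Ax}$ and \emph{domain}
$\dom A=\menge{x}{Ax\neq\varnothing}$. For $U\subseteq X$, we write $A|U$ for the
operator with graph $\gra A\cap(U\times X^*)$. A pair $(x,x^*)$ is
\emph{monotonically related to} $\gra A$ if
\[
\scal{x-a}{x^*-a^*}\geq0,\quad\forall(a,a^*)\in\gra A.
\]
The operator $A$ is \emph{monotone} if every point of $\gra A$ has this property,
and \emph{maximal monotone} if, in addition, no other point has it. A maximal
monotone operator $A$ is \emph{of type (FPV)} if, whenever $U$ is an open convex
set meeting $\dom A$, each point of $U\times X^*$ that is monotonically related
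to $\gra(A|U)$ lies in $\gra A$. Thus maximality is part of the meaning of
``type (FPV)''.

The interior, boundary, norm closure and convex hull of a set $C$ are denoted by
$\inte C$, $\bd C$, $\overline C$ and $\conv C$. We use $f^*$ and $\partial f$ for
the Fenchel conjugate and the subdifferential of $f$, $\iota_C$ for the indicator
function of $C$, and $N_C=\partial\iota_C$ for the normal cone operator. We put
$\left[x,y\right[=\menge{(1-t)x+ty}{0\leq t<1}$, and similarly for other segments.
Finally, $P_X(x,x^*)=x$ and $\NN=\{1,2,\ldots\}$. Background material can be found
in \cite{ph,Si2,Zalinescu}.

Let $A$ and $B$ be maximal monotone and satisfy \emph{Rockafellar's constraint
qualification}
\begin{equation}\label{e:CQ}
\dom A\cap\inte\dom B\neq\varnothing.
\end{equation}
If $X$ is reflexive, then $A+B$ is maximal monotone \cite[Theorem~1]{Rock70}.
Yang \cite{Yang} recently showed that this fails in $c_0$, in $\ell^1$, and in
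spaces having one of these as a subspace or a quotient. Bo\c{t} \cite{Bot}
obtained a counterexample from an explicit operator that is not of type (FPV).

For operators of type (FPV) there are positive results in every Banach space.
Yao \cite[Theorem~3.4]{Yao10} proved that $A+B$ is maximal monotone if
\eqref{e:CQ} holds, $A+N_{\overline{\dom B}}$ is of type (FPV), and
$\dom A\cap\overline{\dom B}\subseteq\dom B$. In particular, an operator $B$ with
full domain can be added to every $A$ of type (FPV). He later removed the last
hypothesis \cite[Theorem~3.2]{Yao14}. Borwein and Yao \cite{BY}, extending a
result of Voisei \cite{Voisei09}, obtained maximality when $A$ is of type (FPV)
and $\dom A$ is star-shaped about a point of $\inte\dom B$. Verona and Verona
obtained it when $A+N_C$ is maximal monotone for all closed convex $C$ whose
interior meets $\dom A$ (see \cite[Section~1]{Yang}). Each of these later results
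puts a condition on $A$.

Here we fix $B$ and ask when it can be added to \emph{every} $A$ of type (FPV)
satisfying \eqref{e:CQ}. The answer depends only on $\dom B$. We call
$K\subseteq X$ an \emph{exit set} for $B$ if $K$ is bounded, closed and convex, and
\[
K\cap\inte\dom B\neq\varnothing,\qquad
K\not\subseteq\overline{\dom B},\qquad
K\cap\overline{\dom B}\subseteq\dom B.
\]
Such a set crosses the boundary of $\dom B$, and does so only at points of $\dom B$.
Let $Q$ be a closed convex set meeting $\inte\dom B$; the principal case is $Q=X$.
Our main result, Theorem~\ref{t:main}, says the following.
\begin{quote}\itshape
The sum $A+B$ is maximal monotone for every $A$ of type (FPV) satisfying
\eqref{e:CQ} and $\dom A\subseteq Q$ if and only if every exit set for $B$
contained in $Q$ is weakly compact. The sums are then of type (FPV).
\end{quote}
The choice $Q=\overline{\dom B}$ gives the theorems of \cite{Yao10,Yao14} with a
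stronger conclusion. For $Q=X$, the condition holds if $\dom B$ is open or, more
generally, if the boundary points belonging to $\dom B$ can be covered by
countably many weakly compact sets. It fails whenever $X$ is nonreflexive and
$\dom B$ is closed and different from $X$. In particular, type (FPV) and
\eqref{e:CQ} alone do not imply maximality of the sum, contrary to a claim in the
preprint \cite{claim}. The criterion is exact for the class of operators $A$
described above; for an individual pair $(A,B)$ it is only a sufficient condition.

Section~\ref{s:aux} lists the known results that we use and proves three lemmas.
Section~\ref{s:main} contains the proof of Theorem~\ref{t:main} and its consequences.

\section{Auxiliary Results}\label{s:aux}

We shall use without further comment that the subdifferential of a proper lower
semicontinuous convex function is maximal monotone \cite{Rock70b}.

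\begin{fact}[Fenchel--Rockafellar]\label{f:dual}
\emph{(See \cite{Rock66} or \cite[Theorem~2.8.7]{Zalinescu}.)}
Let $f,g$ be proper convex functions on a Banach space with $f+g\geq0$. Suppose
that $f$ is continuous at a point of $\dom f\cap\dom g$. Then
$g^*(x^*)+f^*(-x^*)\leq0$ for some $x^*$ in the dual space. Equivalently, some
continuous affine function lies between $-f$ and $g$.
\end{fact}

\begin{fact}[Rockafellar]\label{f:int}
\emph{(See \cite[Theorem~1]{Rock69} and \cite[Facts~2.1 and~2.7]{BY}.)}
Let $B\colon X\To X^*$ be maximal monotone with $\inte\dom B\neq\varnothing$, and
put $C=\overline{\dom B}$. Then $C$ is convex and $\inte C=\inte\dom B$. At each
$u\in\inte C$ the operator $B$ is locally bounded, and there are $\delta,M>0$ such that
\begin{equation}\label{e:coer}
\scal{b-u}{b^*}\geq\delta\|b^*\|-M(\|b-u\|+\delta),\quad\forall(b,b^*)\in\gra B.
\end{equation}
\end{fact}

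Two further properties of $B$ are immediate from maximality. First, $B=B+N_C$.
Second, by passing to a weak$^*$ cluster point,
\begin{equation}\label{e:closed}
b_n^*\in Bb_n,\quad\|b_n^*\|\leq m,\quad b_n\to y
\quad\Longrightarrow\quad
\text{$\|y^*\|\leq m$ for some $y^*\in By$}.
\end{equation}

The \emph{Fitzpatrick function} of an operator $A$ with nonempty graph is
\[
F_A(x,x^*)=\sup_{(a,a^*)\in\gra A}
\big(\scal{x}{a^*}+\scal{a}{x^*}-\scal{a}{a^*}\big).
\]
It is convex and weak$\,\times\,$weak$^*$ lower semicontinuous, and
\begin{equation}\label{e:gap}
F_A(x,x^*)-\scal{x}{x^*}=-\inf_{(a,a^*)\in\gra A}\scal{x-a}{x^*-a^*}.
\end{equation}

\begin{fact}[Fitzpatrick]\label{f:Fitz}
\emph{(See \cite[Corollary~3.9]{Fitz88}.)}
If $A$ is maximal monotone, then $F_A\geq\scal{\cdot}{\cdot}$ on $X\times X^*$,
with equality exactly on $\gra A$.
\end{fact}

\begin{fact}[Voisei]\label{f:Voi}
\emph{(See \cite[Theorem~3.4 and Corollary~5.6]{Voi1} or
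\cite[Theorem~24.1(b)]{Si2}.)}
If $A$ and $B$ are maximal monotone, \eqref{e:CQ} holds, and
$F_{A+B}\geq\scal{\cdot}{\cdot}$ on $X\times X^*$, then $A+B$ is maximal monotone.
\end{fact}

\begin{fact}[Simons]\label{f:conv}
\emph{(See \cite[Theorem~44.2]{Si2}.)}
If $A$ is of type (FPV), then $\overline{\dom A}=\overline{P_X\dom F_A}$. In
particular, this set is convex.
\end{fact}

\begin{fact}[Borwein--Yao]\label{f:blow}
\emph{(See \cite[Lemma~2.12]{BY}.)}
Let $A$ be of type (FPV), $x\in\dom A$ and $w\notin\overline{\dom A}$. Then there
are $(a_n,a_n^*)\in\gra A$ such that $(a_n)$ converges to a point of
$\left[x,w\right[$ and $\scal{w-a_n}{a_n^*}\to+\infty$.
\end{fact}

\begin{fact}[Kadets--Pe\l czy\'nski]\label{f:KP}
\emph{(See \cite[Theorem~1.5.6]{AK}.)}
A bounded closed convex subset of $X$ that does not contain $0$ and is not weakly
compact contains a basic sequence.
\end{fact}

Our first lemma is in the spirit of Voisei's work on localized Fitzpatrick
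functions \cite{Voi16}. We include the short proof.

\begin{lemma}\label{l:local}
A maximal monotone operator $A$ is of type (FPV) if and only if
$F_{A|U}\geq\scal{\cdot}{\cdot}$ on $U\times X^*$ for every open convex set $U$
meeting $\dom A$.
\end{lemma}

\begin{proof}
Write $q(x,x^*)=\scal{x}{x^*}$. Suppose that $A$ is of type (FPV) and that
$F_{A|U}(p)<q(p)$ for some $p\in U\times X^*$. By \eqref{e:gap}, $p$ is
monotonically related to $\gra(A|U)$. Hence $p\in\gra(A|U)$, which gives
$F_{A|U}(p)\geq q(p)$, a contradiction.

Conversely, let $p\in U\times X^*$ be monotonically related to $\gra(A|U)$, and let
$w\in\gra A$. Choose $\lambda\in\left]0,1\right[$ with
$p_\lambda=(1-\lambda)p+\lambda w\in U\times X^*$. For $v\in\gra(A|U)$,
\begin{align*}
q(p_\lambda-v)&=(1-\lambda)q(p-v)+\lambda q(w-v)-\lambda(1-\lambda)q(p-w)\\
&\geq-\lambda(1-\lambda)q(p-w).
\end{align*}
By hypothesis, the infimum of the left side over $v$ is at most $0$. So
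$q(p-w)\geq0$ for all $w\in\gra A$, and $p\in\gra A$.
\end{proof}

\begin{lemma}\label{l:dir}
Let $A$ be of type (FPV), let $(x,x^*)\in\dom F_A$, and put
$d=F_A(x,x^*)-\scal{x}{x^*}$. Suppose that $v\in X$, $0<s\leq1$ and
$w=(1-s)x+sv\in\overline{\dom A}$. Then there are $(a_n,a_n^*)\in\gra A$ with
$a_n\to w$ and
\[
\liminf_{n\to\infty}\,\scal{v-a_n}{a_n^*}\geq(1-s)\big(\scal{v-x}{x^*}-d/s\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:local} to the point $(w,0)$ and the open ball of radius $1/n$
about $w$. This gives $(a_n,a_n^*)\in\gra A$ with $\|a_n-w\|<1/n$ and
$\scal{w-a_n}{a_n^*}\geq-1/n$. By \eqref{e:gap},
\begin{align*}
s\scal{v-a_n}{a_n^*}&=\scal{w-a_n}{a_n^*}-(1-s)\scal{x-a_n}{a_n^*}\\
&\geq-\tfrac1n-(1-s)\big(d+\scal{x-a_n}{x^*}\big).
\end{align*}
It remains to note that $x-a_n\to s(x-v)$.
\end{proof}

\begin{lemma}\label{l:Baire}
Let $K\subseteq X$ be bounded, closed, convex and not weakly compact. Suppose that
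closed sets $E_1,E_2,\ldots$ cover a nonempty relatively open subset of $K$. Then
some $K\cap E_m$ contains a closed convex set that is not weakly compact.
\end{lemma}

\begin{proof}
By Baire's theorem, some $E_m$ contains a neighbourhood in $K$ of a point $x\in K$.
It then contains $(1-\varepsilon)x+\varepsilon K$ for small $\varepsilon>0$.
\end{proof}

\section{Main Result}\label{s:main}

Three propositions prepare the proof of Theorem~\ref{t:main}. The first shows
where weak compactness enters. Its proof adapts the duality approach to
surjectivity in reflexive spaces from \cite{SiZ,Bor1}, with the
Krein--\v{S}mulian theorem in place of reflexivity.

\begin{proposition}\label{p:compact}
Let $A\colon X\To X^*$ be maximal monotone, let $C$ be closed and convex, and let
$\Omega$ be open and convex. Suppose that $\Omega\cap\dom A$ meets $\inte C$ and
$X\smallsetminus C$, but not $\bd C$. Then $P_X\dom F_A$ contains a bounded closed
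convex set that is not weakly compact.
\end{proposition}

\begin{proof}
Choose $(x_0,x_0^*),(z,z^*)\in\gra A$ with $x_0\in\Omega\cap\inte C$ and
$z\in\Omega\smallsetminus C$. Subtracting $z^*$ from $A$ does not change
$P_X\dom F_A$, so we assume that $z^*=0$. Let $D\subseteq\Omega$ be a bounded closed
convex neighbourhood of $[x_0,z]$, and set
\[
f=\|\cdot-z\|+\iota_{C\cap D}.
\]
Then $f\geq0$ and $f$ is continuous at $x_0$. For $r>0$, set
\[
K_r=\menge{x\in C\cap D}{F_A(x,x^*)\leq r\text{ for some $x^*$ with }\|x^*\|\leq r}.
\]
These subsets of $P_X\dom F_A$ are bounded and convex, and they are closed because
dual balls are weak$^*$ compact. Suppose, for a contradiction, that all of them
are weakly compact.

Define a convex function on $X^*$ by
\[
k(x^*)=\inf_{x\in X}\big(F_A(x,x^*)+f(x)\big).
\]
It is proper, since $k(x_0^*)<+\infty$ and $k(x^*)\geq\inf_{x\in D}\scal{x}{x^*}$.
For $r>0$ and $t\in\RR$, the set
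\[
\menge{(x,x^*)}{\|x^*\|\leq r,\ F_A(x,x^*)+f(x)\leq t}
\]
is weak$\,\times\,$weak$^*$ closed, and its projection on $X$ lies in
$K_{\max\{r,t\}}$. So it is weak$\,\times\,$weak$^*$ compact. Consequently, the
infimum defining $k$ is attained when it is finite, and each sublevel set of $k$
meets each closed ball about $0$ in a weak$^*$ compact set. By the
Krein--\v{S}mulian theorem, $k$ is weak$^*$ lower semicontinuous. Hence $k=g^*$, where
\[
g(v)=\sup_{(x,x^*)\in X\times X^*}\big(\scal{v}{x^*}-F_A(x,x^*)-f(x)\big),
\quad v\in X.
\]
Using $(x_0,x_0^*)$ in the definition of $F_A$, we obtain
$g(x_0)\leq\sup_{x\in D}\scal{x_0-x}{x_0^*}<+\infty$.

We claim that $f+g\geq0$. Let $v\in\dom g$. Fact~\ref{f:dual}, applied in
$X\times X^*$ with continuity at $(x_0,x_0^*)$, gives $v^*\in X^*$,
$v^{**}\in X^{**}$ and $\beta\in\RR$ such that
\begin{equation}\label{e:sand}
\scal{v}{x^*}-f(x)-g(v)\leq\scal{x}{v^*}+\scal{x^*}{v^{**}}+\beta\leq F_A(x,x^*)
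\end{equation}
for all $(x,x^*)$. The left inequality, with $x=x_0$, forces $v^{**}=v$. The right
inequality, restricted to $\gra A$, then gives $F_A(v,v^*)+\beta\leq0$. Thus
$\scal{v}{v^*}+\beta\leq0$ by Fact~\ref{f:Fitz}. The left inequality of
\eqref{e:sand} at $(v,0)$ now proves the claim.

By Fact~\ref{f:dual} again, $k(x^*)+f^*(-x^*)\leq0$ for some $x^*\in X^*$. If $x$
attains the infimum defining $k(x^*)$, then
\[
\big(F_A(x,x^*)-\scal{x}{x^*}\big)+\big(f(x)+f^*(-x^*)+\scal{x}{x^*}\big)\leq0.
\]
Both terms are nonnegative, so $x^*\in Ax$ and $-x^*\in\partial f(x)$. In
particular $x\in\Omega\cap\dom A\cap C$, whence $x\in\inte C$. Therefore
$x+t(z-x)\in C\cap D$ for small $t>0$. The subgradient inequality at this point yields
\[
\scal{x-z}{x^*}\leq-\|x-z\|<0.
\]
This is impossible, because $(x,x^*)$ and $(z,0)$ belong to $\gra A$.
\end{proof}

The next result produces an exit set from a failure of the sum theorem. Steps 1--5
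of its proof localize arguments from \cite[Theorem~3.4]{Yao10},
\cite[Lemmas~2.10 and~2.11, Proposition~3.1]{BY} and \cite[Proposition~3.1]{Yao14}.

\begin{proposition}\label{p:key}
Let $A$ be of type (FPV), let $B$ be maximal monotone, assume \eqref{e:CQ}, and put
$C=\overline{\dom B}$. Let $U$ be an open convex set meeting $\dom A\cap\dom B$, and
suppose that $(z,z^*)\in U\times X^*$ satisfies
\begin{equation}\label{e:fail}
F_{(A+B)|U}(z,z^*)<\scal{z}{z^*}.
\end{equation}
Set $\Omega=\bigcup_{0\leq t<1}\big((1-t)(U\cap\inte C)+tz\big)$. Then the following hold.
\begin{enumerate}
\item $z\notin C$.
\item $\Omega\cap\dom A$ meets $\inte C$ and $X\smallsetminus C$, but not $\bd C$.
\item $\overline{\dom A}$ contains an exit set for $B$ that is not weakly compact.
\end{enumerate}
\end{proposition}

\begin{proof}
A segment joining a point of $U\cap\dom A\cap\dom B$ to a point of
$\dom A\cap\inte C$ meets the open set $U\cap\inte C$, and it lies in
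$\overline{\dom A}$ by Fact~\ref{f:conv}. So $U\cap\inte C$ meets $\dom A$. By a
translation we may therefore assume that
\[
0\in U\cap\inte C\quad\text{and}\quad(0,0)\in\gra A\cap\gra B.
\]
The set $\Omega$ is open and convex, and $\left[0,z\right[\subseteq\Omega\subseteq U$.

\emph{Step 1: Each $y\in\Omega$ has a neighbourhood $W$ for which there are
$\kappa,R>0$ with}
\begin{equation}\label{e:bound}
\scal{z-a}{a^*}+\kappa\|b^*\|\leq R,\quad\forall a\in W,\ a^*\in Aa,\ b^*\in Ba.
\end{equation}
By \eqref{e:fail}, $\scal{z-a}{a^*}+\scal{z-a}{b^*}\leq\scal{z-a}{z^*}$ when $a\in U$.
It thus suffices to bound $\scal{z-a}{b^*}-\kappa\|b^*\|$ from below near $y$. For
$y\in\inte C$ this follows from local boundedness. Otherwise $z-y=\theta(y-u)$ for
some $u\in\inte C$ and $\theta>0$. Then $z-a=\theta(a-u)+(1+\theta)(y-a)$, and
\eqref{e:coer} gives
\[
\scal{z-a}{b^*}\geq\big(\theta\delta-(1+\theta)\|y-a\|\big)\|b^*\|
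-\theta M(\|a-u\|+\delta).
\]
So we can take $\kappa=\theta\delta/2$.

Combining \eqref{e:bound} with \eqref{e:closed}, we obtain the following statement.
\begin{quote}
$(*)$\ \ Let $(a_n,a_n^*)\in\gra A$, $a_n\in\dom B$ and $a_n\to y\in\Omega$. Then the
sequence $\scal{z-a_n}{a_n^*}$ is bounded above. If it is also bounded below, then
$y\in\dom B$.
\end{quote}

\emph{Step 2: Let $x\in\dom A\cap U\cap\inte C$ and $w\in\left[x,z\right[$. If
$w\in\inte C$, or if $\Omega\cap\dom A\subseteq\dom B$, then $w\in\overline{\dom A}$.}

Otherwise, take $(a_n,a_n^*)$ from Fact~\ref{f:blow}. The limit of $(a_n)$ lies in
$[x,w]\subseteq\Omega$, and under either hypothesis $a_n\in\dom B$ for large $n$.
Write $w=(1-t)x+tz$ and pick $x^*\in Ax$. By monotonicity,
\[
\scal{w-a_n}{a_n^*}\leq(1-t)\scal{x-a_n}{x^*}+t\scal{z-a_n}{a_n^*}.
\]
The right side is bounded above by $(*)$, a contradiction. This proves Step~2.
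Approximating $x$ by points of $\dom A$, we deduce that
\begin{equation}\label{e:seg}
\left[x,z\right[\cap\inte C\subseteq\overline{\dom A},
\quad\forall x\in\overline{\dom A}\cap U\cap\inte C.
\end{equation}

\emph{Step 3: $z\notin C$.}

Suppose that $z\in C$, and let $0<t<1$. By \eqref{e:seg},
$tz\in U\cap\inte C\cap\overline{\dom A}$. Lemma~\ref{l:dir} with $s=1$ gives
$(a_n,a_n^*)\in\gra A$ such that $a_n\to tz$ and $\liminf\scal{tz-a_n}{a_n^*}\geq0$.
Since $B$ has nonempty, uniformly bounded values near $tz$, it follows that
$F_{(A+B)|U}(tz,tz^*)\geq t^2\scal{z}{z^*}$. The function $F_{(A+B)|U}$ is convex and
vanishes at $(0,0)$, so $F_{(A+B)|U}(z,z^*)\geq t\scal{z}{z^*}$. Letting $t\uparrow1$
contradicts \eqref{e:fail}. This proves (i).

From now on we fix $\lambda\in\left]0,1\right[$ such that $v=\lambda z\in\inte C$.
By \eqref{e:seg}, $v\in\overline{\dom A}$.

\emph{Step 4: $\Omega\cap\dom A\cap\bd C=\varnothing$.}

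Suppose that $y$ belongs to this set, and pick $y^*\in Ay$. For $0<s<1$, the point
$(1-s)y+sv$ lies in $\inte C\cap\overline{\dom A}$. Apply Lemma~\ref{l:dir} with
$(x,x^*)=(y,y^*)$, so that $d=0$, and let $s\downarrow0$. A diagonal choice gives
$(a_n,a_n^*)\in\gra A$ such that $a_n\in\inte C$, $a_n\to y$, and
$\scal{v-a_n}{a_n^*}$ is bounded below. Since
\[
\lambda\scal{z-a_n}{a_n^*}=\scal{v-a_n}{a_n^*}+(1-\lambda)\scal{a_n}{a_n^*}
\geq\scal{v-a_n}{a_n^*},
\]
$(*)$ shows that $y\in\dom B$. But $N_C(y)\neq\{0\}$, so $By=By+N_C(y)$ is unbounded.
This contradicts \eqref{e:bound} with $(a,a^*)=(y,y^*)$.

\emph{Step 5: $\Omega\cap\dom A\not\subseteq C$.}

Otherwise $\Omega\cap\dom A\subseteq\inte C\subseteq\dom B$ by Step~4. Step~2 then gives
\[
\left[0,z\right[\subseteq\Omega\cap\overline{\dom A}
\subseteq\overline{\Omega\cap\dom A}\subseteq C,
\]
contrary to Step~3. As $0\in\Omega\cap\dom A\cap\inte C$, we have proved (ii).

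\emph{Step 6: The convex set $E=(P_X\dom F_A)\cap U\cap\inte C$ satisfies}
\begin{equation}\label{e:shadow}
[x,z]\cap C\subseteq\dom B,\quad\forall x\in E.
\end{equation}
Let $x\in E$ and $(x,x^*)\in\dom F_A$. The segment $[x,z]$ meets $\bd C$ at a single
point $y=(1-\tau)x+\tau z$, where $0<\tau<1$, and $y\in\Omega$. For
$\tau/2\leq s<\tau$, we have $(1-s)x+sz\in\inte C\cap\overline{\dom A}$ by
Fact~\ref{f:conv} and \eqref{e:seg}. Apply Lemma~\ref{l:dir} with $z$ in place of $v$.
The lower bounds it provides are bounded for $s$ in this range. Letting
$s\uparrow\tau$, we obtain $(a_n,a_n^*)\in\gra A$ such that $a_n\in\inte C$,
$a_n\to y$, and $\scal{z-a_n}{a_n^*}$ is bounded below. By $(*)$, $y\in\dom B$.

\emph{Step 7: Construction of the exit set.}

By (ii), there are $w\in(\Omega\cap\dom A)\smallsetminus C$ and
$\mu\in\left]0,1\right[$ with $\mu w\in\Omega\cap\bd C$. Put $t=\lambda(1-\mu)$. By the
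definition of $\Omega$, the boundary point $\mu w$ lies strictly between a point of
$\inte C$ and $(1-t)\mu w+tz$. Hence $(1-t)\mu w+tz\notin C$. We can therefore choose
$\mu'\in\left]0,\mu\right[$ such that
\[
x_1=\mu'w\in E\quad\text{and}\quad z_1=(1-t)x_1+tz\notin C.
\]
Moreover,
\[
z_1=(1-t)\mu'w+(1-\mu)v\in\conv\{0,w,v\}\subseteq\overline{\dom A}.
\]
By (ii) and Proposition~\ref{p:compact}, $P_X\dom F_A$ contains a bounded closed convex
set $K'$ that is not weakly compact. For small $\varepsilon>0$, the set
$K_0=(1-\varepsilon)x_1+\varepsilon K'$ lies in $E$. Set
\[
K=\conv\big(K_0\cup\{x_1,z_1\}\big).
\]
This set is bounded and closed, being the convex hull of a bounded closed convex set
and two points. It lies in $\overline{\dom A}$, it is not weakly compact, and it
contains $x_1\in\inte C$ and $z_1\notin C$. Finally, every point of $K$ lies on a
segment $[x,z]$ with $x\in E$. Thus $K\cap C\subseteq\dom B$ by \eqref{e:shadow},
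and (iii) holds.
\end{proof}

For the converse we need an operator of type (FPV) whose domain lies in a prescribed
cone and avoids a prescribed surface. The construction uses the classical tail
operator on $\ell^1$ (see, e.g., \cite[Example~2.3]{SiQ}). Weighted triangular
blocks were combined with a Lipschitz nonlinearity by Yang \cite{Yang}; see also
\cite{Bot}. Working on the positive cone is what allows us to use an arbitrary
Banach space.

\begin{proposition}\label{p:constr}
Let $(x_n)_{n\in\NN}$ be a bounded basic sequence in $X$, and let $\phi\in X^*$
satisfy $\scal{x_n}{\phi}\geq1$ for all $n$. Set
\[
\Lambda=\Big\{\sum_nc_nx_n\ \Big|\ c_n\geq0,\ \sum_nc_n<\infty\Big\},
\]
and let $\Lambda_0\subseteq\Lambda$ consist of the finite sums. Let $H$ be a closed
subset of $X$ that meets $\Lambda$, does not contain $0$, and meets each ray from $0$
at most once. Then there is an operator $A\colon X\To X^*$ of type (FPV) such that
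\[
\Lambda_0\smallsetminus H\subseteq\dom A\subseteq\Lambda\smallsetminus H.
\]
\end{proposition}

\begin{proof}
Let $\ell^1_+$ be the positive cone of $\ell^1$ and $(e_n)$ the unit vectors. For a
sequence $c$, write $c^N=\sum_{n\leq N}c_ne_n$. Define $S\colon\ell^1\to X$ by
$Sc=\sum_nc_nx_n$, and let $x_n^*\in X^*$ be Hahn--Banach extensions of the
coefficient functionals of $(x_n)$. Put
\[
Z=\menge{c\in\ell^1_+}{Sc\in H},\qquad
\Gamma=\menge{c\in\ell^1_+\smallsetminus Z}{c\text{ has finite support}}.
\]
The set $Z$ is nonempty and closed, and $0\in\Gamma$. For each $c\in\ell^1_+$, there is
at most one $t>0$ with $tc\in Z$. Hence $S\Gamma=\Lambda_0\smallsetminus H$ is dense in
$\Lambda$.

\emph{Step 1: A monotone map on $\Gamma$.}

Consider the norm $\nu(d)=|\sum_nd_n|+\sup_n|d_n|\leq2\|d\|_1$ on $\ell^1$. For
$c,c'\in\ell^1_+$,
\[
\|c'-c\|_1=2\sum_n\max\{c_n-c_n',0\}+\sum_n(c_n'-c_n).
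\]
By dominated convergence, $\nu$ and $\|\cdot\|_1$ therefore induce the same topology
on $\ell^1_+$. So the function $\rho(c)=\inf_{c'\in Z}\nu(c-c')$ on $\ell^1_+$ vanishes
exactly on $Z$. For $j\in\NN$, set
\[
\sigma_j(c)=\min\{j,1/\rho(c)\},\qquad\varepsilon_j=2^{-j-1}j^{-2},
\]
where $1/0=+\infty$. Then $\sigma_j$ is $j^2$-Lipschitz with respect to $\nu$, and
$\sum_jj^2\varepsilon_j=\frac12$.

Partition $\NN$ into infinite sets $I_1,I_2,\ldots$. For $d\in\ell^1$, $c\in\ell^1_+$
and $n\in I_j$, define
\[
(Ld)_n=2\varepsilon_j^{-2}\sum_{k\in I_j,\ k\geq n}d_k,\qquad
\Phi(c)_n=(Lc)_n-\sigma_j(c).
\]
Each coordinate of $\Phi$ is continuous on $\ell^1_+$. If $c=c^N$, then $(Lc)_n=0$ for
$n>N$. In particular, $\Phi(c)\in\ell^\infty$ for $c\in\Gamma$.

Let $c,c'\in\Gamma$, $d=c-c'$ and $s_j=\sum_{n\in I_j}d_n$. Define $r\geq0$ by
\[
r^2=\scal{d}{Ld}=\sum_j\varepsilon_j^{-2}\Big(s_j^2+\sum_{n\in I_j}d_n^2\Big).
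\]
Then $|s_j|\leq\varepsilon_jr$, and $|d_n|\leq\varepsilon_jr$ for $n\in I_j$. Hence
$\nu(d)\leq r$, and
\begin{equation}\label{e:Phi}
\scal{c-c'}{\Phi(c)-\Phi(c')}
=r^2-\sum_js_j\big(\sigma_j(c)-\sigma_j(c')\big)
\geq r^2-r^2\sum_jj^2\varepsilon_j\geq0.
\end{equation}

\emph{Step 2: A monotone operator on $X$.}

Let the graph of $A_0$ consist of all $(Sc,a^*)$, with $c\in\Gamma$ and $a^*\in X^*$,
such that
\[
\scal{x_n}{a^*}\leq\Phi(c)_n\ \text{ for all $n$, with equality whenever $c_n>0$.}
\]
For such a pair and $c'\in\Gamma$, we have
$\scal{Sc-Sc'}{a^*}\geq\scal{c-c'}{\Phi(c)}$. So $A_0$ is monotone by \eqref{e:Phi}.
Given $c\in\Gamma$, put $R=\|\Phi(c)\|_\infty$ and
\[
a_N^*=-R\phi+\sum_{n\leq N}\big(\Phi(c)_n+R\scal{x_n}{\phi}\big)x_n^*.
\]
Then $\scal{x_n}{a_N^*}$ equals $\Phi(c)_n$ for $n\leq N$, and equals
$-R\scal{x_n}{\phi}\leq\Phi(c)_n$ for $n>N$. Thus $a_N^*\in A_0(Sc)$ for large $N$, so
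that $\dom A_0=S\Gamma$. Also,
\begin{equation}\label{e:approx}
\scal{Sd}{a_N^*}\to\scal{d}{\Phi(c)},\quad\forall d\in\ell^1.
\end{equation}

Now let $U$ be an open convex set meeting $\Lambda$. Suppose that
$(z,z^*)\in U\times X^*$ and $\eta\geq0$ satisfy
\begin{equation}\label{e:rel}
\scal{z-a}{z^*-a^*}\geq\eta,\quad\forall(a,a^*)\in\gra(A_0|U).
\end{equation}
In the next two steps we show that
\begin{equation}\label{e:claim}
\eta=0\quad\text{and}\quad z\in\Lambda\smallsetminus H.
\end{equation}

\emph{Step 3: $z\in\Lambda$.}

Pick $c\in\Gamma$ with $Sc\in U$. The set $A_0(Sc)$ is invariant under adding
functionals that annihilate every $x_n$. By \eqref{e:rel}, $z$ therefore lies in the
closed span of $(x_n)$, say $z=\sum_nu_nx_n$. If $c'\in\Gamma$ and $c_n'=0$, then
$A_0(Sc')$ is invariant under subtracting positive multiples of $x_n^*$. Hence
\eqref{e:rel} also gives
\begin{equation}\label{e:sign}
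c'\in\Gamma,\quad Sc'\in U,\quad c_n'=0\quad\Longrightarrow\quad u_n\geq0.
\end{equation}
Suppose that $u_m<0$ for some $m$. Choose $N\geq m$ with $Su^N\in U$, and let $c'$ be
the last point of the segment from $c$ to $u^N$ that lies in $\ell^1_+$. Then
$Sc'\in U$. Only finitely many coordinates are involved, so there is $n$ with
$c_n'=0$ and $u_n<0$. After multiplying $c'$ by a number close to $1$, we may also
assume that $c'\in\Gamma$. This contradicts \eqref{e:sign}. So $u_n\geq0$ for all $n$,
and $\sum_nu_n\leq\scal{z}{\phi}$. Thus $u\in\ell^1_+$ and $z=Su$.

\emph{Step 4: $\eta=0$ and $u\notin Z$.}

Put $\zeta=(\scal{x_n}{z^*})_{n\in\NN}\in\ell^\infty$. By \eqref{e:approx} and
\eqref{e:rel},
\begin{equation}\label{e:minty}
\scal{u-c}{\zeta-\Phi(c)}\geq\eta\quad\text{whenever $c\in\Gamma$ and $Sc\in U$.}
\end{equation}
Fix $m\in\NN$, and let $h\geq0$ be so small that $v=u+he_m$ satisfies $Sv\in U$. For
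all $t<1$ close enough to $1$, we have $tv\notin Z$ and $S(tv)\in U$. For such $t$ and
large $N$, we may use $c=tv^N$ in \eqref{e:minty}. Write
\[
u-c=(v-v^N)+(1-t)v^N-he_m.
\]
Since $(Lc)_n=0$ for $n>N$ and $\rho(tv^N)\to\rho(tv)>0$,
\[
\big|\scal{v-v^N}{\zeta-\Phi(c)}\big|
\leq\|v-v^N\|_1\big(\|\zeta\|_\infty+1/\rho(tv^N)\big)\to0\quad\text{as $N\to\infty$.}
\]
By \eqref{e:Phi} with $c'=0$,
\[
\scal{(1-t)v^N}{\zeta-\Phi(c)}\leq(1-t)\scal{v^N}{\zeta-\Phi(0)}
\leq(1-t)\|v\|_1\|\zeta-\Phi(0)\|_\infty.
\]
Letting first $N\to\infty$ and then $t\uparrow1$ in \eqref{e:minty}, we arrive at
\[
\eta\leq h\big(\Phi(u+he_m)_m-\zeta_m\big).
\]
The choice $h=0$ gives $\eta=0$. Dividing by $h>0$ and letting $h\downarrow0$ gives
$\zeta_m\leq\Phi(u)_m$ for every $m$. For fixed $j$, we have $(Lu)_m\to0$ as
$m\to\infty$ in $I_j$. Hence $\sigma_j(u)\leq\|\zeta\|_\infty$ for every $j$. Since
$\sigma_j=j$ on $Z$, it follows that $u\notin Z$. This proves \eqref{e:claim}.

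\emph{Step 5: Conclusion.}

Let $A$ be a maximal monotone extension of $A_0$. Every point of $\gra A$ satisfies
\eqref{e:rel} with $U=X$ and $\eta=0$. So $\dom A\subseteq\Lambda\smallsetminus H$. If
an open convex set $U$ meets $\dom A$, then it meets $\Lambda$, and \eqref{e:claim}
together with \eqref{e:gap} shows that
$F_{A|U}\geq F_{A_0|U}\geq\scal{\cdot}{\cdot}$ on $U\times X^*$. By
Lemma~\ref{l:local}, $A$ is of type (FPV).
\end{proof}

We can now prove the characterization.

\begin{theorem}[Main Result]\label{t:main}
Let $B\colon X\To X^*$ be maximal monotone, and let $Q\subseteq X$ be a closed convex
set with $Q\cap\inte\dom B\neq\varnothing$. Then the following are equivalent.
\begin{enumerate}
\item $A+B$ is maximal monotone for every $A$ of type (FPV) such that
$\dom A\subseteq Q$ and $\dom A\cap\inte\dom B\neq\varnothing$.
\item $A+B$ is maximal monotone of type (FPV) for every such $A$.
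\item Every exit set for $B$ that is contained in $Q$ is weakly compact.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii)$\Rightarrow$(ii): Since $\overline{\dom A}\subseteq Q$,
Proposition~\ref{p:key}(iii) shows that $F_{(A+B)|U}\geq\scal{\cdot}{\cdot}$ on
$U\times X^*$ for every open convex set $U$ meeting $\dom(A+B)$. The case $U=X$ and
Fact~\ref{f:Voi} give maximality. Lemma~\ref{l:local} then gives type (FPV).

(ii)$\Rightarrow$(i): This is clear.

(i)$\Rightarrow$(iii): Let $K\subseteq Q$ be an exit set for $B$ that is not weakly
compact. We construct an operator $A$ that violates (i). Put $C=\overline{\dom B}$,
and translate so that $0\in K\cap\inte C$. Let $p$ be the Minkowski functional of
$C$, which is continuous. By separation, there are $\phi\in X^*$ and $\gamma>1$ such that
\[
\sup_{x\in C}\scal{x}{\phi}=1<\gamma<\sup_{x\in K}\scal{x}{\phi}.
\]

We first find a cone on which $B$ is under control. Let
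$K_1=\menge{x\in K}{\scal{x}{\phi}\geq\gamma}$. For $x\in K_1$ we have $p(x)>1$, so that
\[
\pi(x)=x/p(x)\in K\cap\bd C\subseteq\dom B.
\]
The sets
\[
E_m=\menge{x\in K_1}{\|y^*\|\leq m\text{ for some }y^*\in B(\pi(x))},\quad m\in\NN,
\]
cover $K_1$, and they are closed by \eqref{e:closed}. By Lemma~\ref{l:Baire}, some $E_m$
contains a closed convex set $K_2$ that is not weakly compact. By Fact~\ref{f:KP},
$K_2$ contains a basic sequence $(x_n)$. Define $\Lambda$ and $\Lambda_0$ as in
Proposition~\ref{p:constr}. Every point of $\Lambda$ is a nonnegative multiple of a
point of $K_2$. Hence
\begin{equation}\label{e:inK}
\menge{x\in\Lambda}{\scal{x}{\phi}<\gamma}\subseteq K.
\end{equation}
Let $a\in\Lambda\cap\inte C$ and $b^*\in Ba$. Then $a=ty$ with $0\leq t<1$ and
$y\in\pi(K_2)$. Choose $y^*\in By$ with $\|y^*\|\leq m$. Monotonicity gives
$\scal{y}{b^*}\leq\scal{y}{y^*}$, and so $\scal{a}{b^*}\leq m\|y\|$. Both $a$ and $y$
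belong to the bounded set $K$. By \eqref{e:coer} with $u=0$, we conclude that
\begin{equation}\label{e:Bbdd}
\gra B\cap\big((\Lambda\cap\inte C)\times X^*\big)\ \text{ is bounded.}
\end{equation}

Let $A_1$ be given by Proposition~\ref{p:constr} with $H=\bd C$. Define
$g(x)=1/(\gamma-\scal{x}{\phi})$ if $\scal{x}{\phi}<\gamma$, and $g(x)=+\infty$
otherwise. The domain of $\partial g$ is an open half-space containing $0$, so
$\partial g$ has no exit sets. By the implication (iii)$\Rightarrow$(ii), applied to
$\partial g$ and the set $X$, the operator
\[
A=A_1+\partial g
\]
is of type (FPV). We have $0\in\dom A\cap\inte\dom B$, and
$\dom A\subseteq K\subseteq Q$ by \eqref{e:inK}. Since $\dom A$ misses $\bd C$, we also
have $\dom A\cap\dom B\subseteq\Lambda\cap\inte C$.

Let $z$ be a positive multiple of $x_1$ with $1<\scal{z}{\phi}<\gamma$. Then
$z\in\dom A\smallsetminus C$. Pick $z^*\in Az$. For $\lambda>0$,
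$a\in\dom A\cap\dom B$, $a^*\in Aa$ and $b^*\in Ba$, the monotonicity of $A$ gives
\[
\scal{z-a}{z^*+\lambda\phi-a^*-b^*}
\geq\lambda\big(\scal{z}{\phi}-1\big)-\|z-a\|\,\|b^*\|.
\]
By \eqref{e:Bbdd}, $(z,z^*+\lambda\phi)$ is monotonically related to $\gra(A+B)$ for
large $\lambda$. As $z\notin\dom B$, the sum $A+B$ is not maximal monotone.
\end{proof}

We turn to the consequences. The first one contains \cite[Theorem~3.4]{Yao10}; its
maximality assertion is \cite[Theorem~3.2]{Yao14}.

\begin{corollary}\label{c:Yao}
Let $A$ and $B$ be maximal monotone and satisfy \eqref{e:CQ}. If
$A+N_{\overline{\dom B}}$ is of type (FPV), then $A+B$ is maximal monotone of type (FPV).
\end{corollary}

\begin{proof}
The set $Q=\overline{\dom B}$ contains no exit set for $B$, and $A+B=(A+N_Q)+B$. Now use
Theorem~\ref{t:main}.
\end{proof}

\begin{corollary}\label{c:open}
Let $A$ be of type (FPV), let $B$ be maximal monotone, and assume \eqref{e:CQ}. Suppose that
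\[
\overline{\dom A}\cap(\dom B\smallsetminus\inte\dom B)
\]
can be covered by countably many weakly compact sets. (This is the case if $\dom B$ is
open.) Then $A+B$ is maximal monotone of type (FPV).
\end{corollary}

\begin{proof}
Put $C=\overline{\dom B}$ and $Q=\overline{\dom A}$. By Fact~\ref{f:conv} and
Theorem~\ref{t:main}, it suffices to show that an exit set $K$ is weakly compact
whenever $K\cap\bd C$ is covered by weakly compact sets $W_1,W_2,\ldots$. We may assume
that $0\in K\cap\inte C$. Then $K\smallsetminus C$ is covered by the weakly compact sets
$\menge{tw}{1\leq t\leq m,\ w\in W_n}$, where $m,n\in\NN$. By Lemma~\ref{l:Baire}, $K$
must be weakly compact.
\end{proof}

\begin{corollary}\label{c:closed}
Let $B$ be maximal monotone with $\inte\dom B\neq\varnothing$. Suppose that $\dom B$
contains a nonempty relatively open subset of its boundary. (This is the case if
$\dom B$ is closed and different from $X$.) Then $A+B$ is maximal monotone for every
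$A$ of type (FPV) satisfying \eqref{e:CQ} if and only if $X$ is reflexive.
\end{corollary}

\begin{proof}
A small closed ball centred at a point of that subset is an exit set for $B$. So all
exit sets are weakly compact if and only if $X$ is reflexive. Use
Theorem~\ref{t:main} with $Q=X$.
\end{proof}

The following example lies between the situations of Corollaries~\ref{c:open}
and~\ref{c:closed}.

\begin{example}
Let $Y$ be a nonreflexive Banach space with unit sphere $S_Y$, and let $X=Y\times\RR$.
Define
\[
f(y,t)=\max\big\{\|y\|,\ 1-\sqrt t,\ 2\|y\|-1-\sqrt t\big\}\quad\text{for $t\geq0$},
\]
and $f(y,t)=+\infty$ for $t<0$. Set $B=\partial f$. If $\|y\|=1$, then the continuous
convex minorant $(y',t)\mapsto\|y'\|$ touches $f$ at $(y,0)$. If $\|y\|\neq1$, then
$f(y,\cdot)$ has right derivative $-\infty$ at $0$. Hence
\[
\dom B=\big(Y\times\left]0,+\infty\right[\big)\cup\big(S_Y\times\{0\}\big).
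\]
For each nonempty closed convex set $G\subseteq S_Y$, the set $G\times[-1,1]$ is an exit
set for $B$. Conversely, every exit set meets $Y\times\{0\}$ in $G\times\{0\}$ for some
such $G$. By the proof of Corollary~\ref{c:open}, the exit set is weakly compact if $G$ is.

So $A+B$ is maximal monotone for all $A$ of type (FPV) satisfying \eqref{e:CQ} exactly
when every closed convex subset of $S_Y$ is weakly compact. For $Y=\ell^1$, this fails
with the usual norm, but it holds with the strictly convex norm
$\|\cdot\|_1+\varepsilon\|\cdot\|_2$ for every $\varepsilon>0$.
\end{example}

\begin{remark}
The theorem of Borwein and Yao quoted in the Introduction also follows from
Fact~\ref{f:Voi} and Proposition~\ref{p:key} with $U=X$. Indeed, suppose that $\dom A$
is star-shaped about $x_0\in\inte C\subseteq\Omega$. The segment from $x_0$ to a point of
$(\Omega\cap\dom A)\smallsetminus C$ would lie in $\Omega\cap\dom A$ and meet $\bd C$,
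contrary to Proposition~\ref{p:key}(ii).
\end{remark}

\begin{remark}
The full domain theorem of \cite{Yao10} has no converse. On every nonreflexive $X$
there is a maximal monotone operator $T$, not of type (FPV), such that $T+B$ is maximal
monotone for every maximal monotone $B$ with full domain.

To see this, take $\phi\in X^*\smallsetminus\{0\}$ and
$C=\menge{x}{\scal{x}{\phi}\leq1}$. By Fact~\ref{f:KP}, a closed ball disjoint from $C$
contains a basic sequence $(x_n)$. Put $y_i=x_i/\scal{x_i}{\phi}$, and let $V$ be an open
ball about $y_1$ with $y_2\notin\overline V$. Let $A$ be given by
Proposition~\ref{p:constr} with $H=\overline V\cap\bd C$, and set $T=A+N_C$.

If $B$ has full domain (for instance $B=0$), then $A+B$ is of type (FPV) by
Corollary~\ref{c:open}, and its domain contains $y_2\in\bd C$. For $U=X$ and
$z\notin C$, the set $\Omega$ of Proposition~\ref{p:key} contains the whole hyperplane
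$\bd C$. So parts (i) and (ii) of that proposition, together with Fact~\ref{f:Voi}, show
that $T+B=(A+B)+N_C$ is maximal monotone.

On the other hand, $ty_1\in V\cap\dom A$ for all $t\neq1$ close to $1$, and
$\varnothing\neq\gra(T|V)\subseteq\gra A$. For such $t>1$ and $a^*\in A(ty_1)$, the pair
$(ty_1,a^*)$ is monotonically related to $\gra(T|V)$ but does not belong to $\gra T$.
Hence $T$ is not of type (FPV).
\end{remark}

\end{document}
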